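\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\ann}{\mathrm{Ann}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\prelie}{\mathbf{PreLie}}
\newcommand{\perm}{\mathbf{Perm}}
\newcommand{\eas}{\mathbf{EAS}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\title{Classification of the non-degenerate parametrizations\\ of pre-Lie algebras}
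\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized pre-Lie algebras are parametrized by linear commutative extended diassociative semigroups, which are the commutative solutions of the pentagon equation on a vector space. We classify all the invertible solutions, in any dimension and over any perfect field. They correspond to pairs formed by a multiplicity space and a group ind-scheme which has an affine subgroup with ind-finite quotient. These groups include affine group schemes, formal groups, totally disconnected locally compact groups, and formal completions of loop groups. The main step is the existence of the affine subgroup. This is an algebraic form of van Dantzig's theorem, in which no topology and no integral is assumed.

It follows that every non-degenerate generalized pre-Lie algebra is an equivariant matching pre-Lie algebra, and that ordinary pre-Lie products always exist in the corresponding operad; we determine all of them. We also prove that generalized permutative operads never have weak special vectors, and we describe all cocommutative multiplier Hopf algebras in characteristic zero as convolution algebras.
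\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 18M60, 17D25, 16T05, 16T25, 14L15.

\tableofcontents

\section*{Introduction}

There are several ways to replace a pre-Lie product by a collection of products. Matching pre-Lie algebras \cite{ZGG} use a bare set of parameters, and family pre-Lie algebras \cite{MZ} use a commutative semigroup. Foissy \cite{F1} gave a common framework for these constructions. Let $A$ be a vector space and let $\Phi$ be an endomorphism of $A\otimes A$, written $\Phi(a\otimes b)=\sum a'\rightarrow b'\otimes a''\triangleright b''$. A $\Phi$-pre-Lie algebra has products $\circ_a$, linear in $a\in A$, such that
\[x\circ_a(y\circ_b z)-\sum (x\circ_{a''\triangleright b''}y)\circ_{a'\rightarrow b'}z\]
is symmetric in $(a,x)$ and $(b,y)$. By \cite[Theorem 2.2]{F1}, graftings of typed rooted trees satisfy this identity exactly when $(A,\Phi)$ is a linear commutative extended diassociative semigroup, or $\ell$CEDS. One then obtains an operad $\prelie_\Phi$ on typed trees. This raises the question of which $\ell$CEDS exist, and hence of which kinds of pre-Lie algebras the framework contains.

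Up to a flip, an $\ell$CEDS is a solution of the pentagon equation with one commutative leg. It is called non-degenerate if $\Phi$ is bijective. Invertible solutions of the pentagon equation have been classified under several additional hypotheses:
\begin{itemize}
\item In finite dimension, they come from Hopf modules over finite-dimensional Hopf algebras, by Davydov \cite{Dav} and Militaru \cite{Mil}.
\item On finite sets, they come from matched pairs of groups \cite{COV}; the commutative case is also obtained in \cite[Theorem 3.14]{F2}. On infinite sets, Colazzo and Janssens \cite{CJ} describe the cocommutative solutions which are assumed to come from a Hopf algebra.
\item On separable Hilbert spaces, the commutative unitary solutions come from locally compact groups, by Baaj and Skandalis \cite{BS93,BS03}. This extends Weil's converse to the existence of the Haar measure.
\end{itemize}
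For a general vector space, a bialgebra is recovered in \cite[Theorem 5.12]{F2} when a suitable unit and counit are given.

We classify here all non-degenerate $\ell$CEDS, with no further hypothesis. Let us call \emph{locally affine} a group ind-scheme $G$ with an affine subgroup $K$ such that $K\backslash G$ is a union of finite schemes. Such a subgroup will be called \emph{codiscrete}; it plays the role of a compact open subgroup. To $G$ is attached a space $\calS(G)$, whose elements are functions along $K$ and distributions along $K\backslash G$. Our main result (Theorem \ref{main}) is the following:
\begin{quote}
\emph{Over a perfect field, any nonzero non-degenerate $\ell$CEDS is isomorphic to $\calS(G)\otimes M$, where $G$ is a locally affine group and $M$ is a vector space, both unique up to isomorphism. The group $G$ is formed by the invertible operators $g$ such that $\Phi\circ(g\otimes g)=(g\otimes\id)\circ\Phi$.}
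\end{quote}
The three basic examples of \cite{F1} (matching algebras, family algebras over an abelian group, and the algebras attached to an arbitrary group) correspond to trivial, diagonalizable and discrete groups $G$. The list also contains all commutative Hopf algebras, all cocommutative Hopf algebras, all totally disconnected locally compact groups, and groups with infinitely many affine and infinitely many formal directions, such as the completion of a loop group along its subgroup of arcs.

In the first section, we show that non-degenerate $\ell$CEDS come from Hopf modules over ind-affine groups. We use the coefficients of $\Phi$, as in \cite{BS93,Dav,Mil}. At this point nothing is known on the size of the group, and the usual structure theorem for Hopf modules does not apply.

The second section removes this difficulty. We prove that an ind-affine group with a nonzero Hopf module has a codiscrete subgroup (Theorem \ref{dantzig}). This is an algebraic counterpart of Weil's theorem and of van Dantzig's theorem on compact open subgroups \cite{vD}. The idea is that the translates of a vector by an irreducible family span a finite-dimensional space, so that its support can only move by a bounded amount. We then prove that a locally affine group has a unique Hopf module, up to multiplicity (Theorem \ref{fund}). The classification is obtained in the third section.

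The last section gives applications. The $\Phi$-pre-Lie algebras turn out to be equivariant matching pre-Lie algebras (Proposition \ref{algebras}). The nonzero morphisms $\prelie\longrightarrow\prelie_\Phi$, which in finite dimension produce the cointeracting bialgebras of \cite{F1}, always exist, and are indexed by a codiscrete subgroup and a nonzero vector of $M$ (Theorem \ref{special}). The description of permutative products in \cite{F1} contains a possible exceptional case, given by weak special vectors. We prove that this case never occurs, even if $\Phi$ is degenerate (Theorem \ref{weak}). Finally, any cocommutative multiplier Hopf algebra in characteristic zero is the convolution algebra of a locally affine group (Theorem \ref{mult}). The closest earlier result is due to Landstad and Van Daele \cite{LVD}, who treat multiplier Hopf $*$-algebras inside the $C^*$-algebras of a locally compact group.

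\begin{notation}
$\K$ is a perfect field. In Section \ref{appl} its characteristic is zero. The letter $R$ stands for a commutative unital $\K$-algebra, and schemes are seen as functors of $R$. Affine schemes need not be of finite type. The flip is denoted by $\tau$, and $W_{ij}$ is the operator $W$ acting on the factors $i$ and $j$ of a tensor product.
\end{notation}

\section{Extended semigroups and Hopf modules}

\subsection{Reformulation with the pentagon equation}

\begin{defi}\cite{F1}\label{defi}
Let $A$ be a vector space and let $\Phi$ be an endomorphism of $A\otimes A$. The pair $(A,\Phi)$ is an $\ell$EAS if $\Phi_{23}\Phi_{12}\Phi_{23}=\Phi_{12}\tau_{23}\Phi_{12}$. An $\ell$EAS is:
\begin{enumerate}
\item an $\ell$CEDS if $\Phi_{23}\tau_{23}\tau_{12}\Phi_{12}=\tau_{12}\Phi_{12}\Phi_{23}\tau_{23}$;
\item a dual $\ell$CEDS if $\Phi_{12}\tau_{12}\tau_{23}\Phi_{23}=\tau_{23}\Phi_{23}\Phi_{12}\tau_{12}$;
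\item non-degenerate if $\Phi$ is bijective.
\end{enumerate}
\end{defi}

We shall always put $W=\tau\circ\Phi$.

\begin{lemma}
The three equations of Definition \ref{defi} are respectively equivalent to
\begin{align}
\label{P}W_{12}W_{13}W_{23}&=W_{23}W_{12},\\
\label{C}W_{13}W_{23}&=W_{23}W_{13},\\
\label{D}W_{12}W_{13}&=W_{13}W_{12}.
\end{align}
\end{lemma}

\begin{proof}
The two sides of the first equation are $\tau_{13}W_{12}W_{13}W_{23}$ and $\tau_{13}W_{23}W_{12}$. The two other equations read $W_{32}W_{12}=W_{12}W_{32}$ and $W_{21}W_{23}=W_{23}W_{21}$. It remains to renumber the factors.
\end{proof}

Replacing $\Phi$ by $\Phi^{-1}$ exchanges non-degenerate $\ell$CEDS and non-degenerate dual $\ell$CEDS, so it is enough to classify the former.

\subsection{Hopf modules over ind-affine groups}

By an \emph{ind-affine scheme} we mean a functor $X$ which is a directed union of closed subschemes $S_i$ of some affine scheme. The closed subschemes of the $S_i$ are the \emph{bounded subschemes} of $X$. Any morphism from an affine scheme to $X$ factors through some $S_i$, so this notion depends only on the functor $X$. We put
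\[\calO(X)=\varprojlim\calO(S),\qquad \calO(X_R)=\varprojlim\big(\calO(S)\otimes R\big),\]
where $S$ runs over the bounded subschemes. The restriction $\calO(X)\longrightarrow\calO(S)$ is surjective. Its kernel is denoted by $I_S$, and $S$ is the zero locus of $I_S$ in $X$.

A \emph{sheaf} on $X$ is an $\calO(X)$-module $A$ which is the union of the submodules
\[A_S=\{a\in A,\ I_Sa=0\}.\]
Then $A\otimes R$ is an $\calO(X_R)$-module. The \emph{support} of $a\in A$ is the bounded subscheme $S$ such that $I_S=\ann(a)$. The map $f\longmapsto fa$ embeds $\calO(S)\otimes R$ into $A\otimes R$.

An \emph{ind-affine group} is a group functor $G$ which is an ind-affine scheme. If $S$ and $T$ are bounded, then $ST$ and $S^{-1}$ are contained in bounded subschemes. For $f\in\calO(G_R)$ and $g\in G(R)$, we define $f^g\in\calO(G_R)$ by $f^g(x)=f(xg)$.

A \emph{representation} of $G$ is a vector space $A$ with $R$-linear actions of the groups $G(R)$ on $A\otimes R$, natural in $R$. Let $(e_i)$ be a basis of $A$. The coefficients $t_{ij}\in\calO(G)$ are defined by $ge_j=\sum_i t_{ij}(g)e_i$. Taking for $g$ the tautological point of $G(\calO(S))$, we see that for fixed $j$ and $S$, almost all the $t_{ij}$ belong to $I_S$. In other words, the translates of a vector by a bounded subscheme stay in a finite-dimensional subspace.

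\begin{defi}
A Hopf module over an ind-affine group $G$ is a sheaf $A$ on $G$ which is also a representation, such that
\begin{align}\label{H}
g(fa)=f^g\,(ga)
\end{align}
for any $g\in G(R)$, $f\in\calO(G_R)$ and $a\in A\otimes R$.
\end{defi}

\begin{prop}\label{direct}
Let $A$ be a Hopf module over $G$. We put
\[W(e_j\otimes b)=\sum_i e_i\otimes t_{ij}b.\]
Then $(A,\tau\circ W)$ is a non-degenerate $\ell$CEDS. Moreover, for any $g\in G(R)$,
\begin{align}\label{G}
W\circ(g\otimes g)=(\id\otimes g)\circ W.
\end{align}
\end{prop}

\begin{proof}
Let $u\in G(\calO(S))$ be the tautological point. On $A\otimes A_S=(A\otimes\calO(S))\otimes_{\calO(S)}A_S$, the map $W$ is $u\otimes\id$. So $W$ does not depend on the basis and is bijective. As $\calO(G)$ is commutative, (\ref{C}) holds. As $t_{ij}^g=\sum_k t_{ik}t_{kj}(g)$, relation (\ref{G}) is exactly (\ref{H}) for the functions $t_{ij}$. Taking $g=u$ in (\ref{G}) and applying $-\otimes_{\calO(S)}A_S$, we obtain (\ref{P}) on $A\otimes A\otimes A_S$.
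\end{proof}

The next lemma bounds a group element in terms of its effect on one vector.

\begin{lemma}\label{support}
Let $A$ be a Hopf module, let $a\in A$ be nonzero, of support $S$, and let $g\in G(R)$. We assume that $ga\in A_T\otimes R$, where $T$ is bounded. Then:
\begin{enumerate}
\item $sg^{-1}\in T(R')$ for any $R$-algebra $R'$ and any $s\in S(R')$.
\item $g\in T'(R)$ for any bounded subscheme $T'$ containing $T^{-1}S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $f\in I_T$. By (\ref{H}), $f^{g^{-1}}a=g^{-1}(f\,ga)=0$. Hence $f^{g^{-1}}$ is zero in $\calO(S)\otimes R$, and $f(sg^{-1})=0$.

2. As $S$ is nonempty, it has a point $s$ with values in a field $L$. Over $R'=L\otimes R$, we obtain $g=(sg^{-1})^{-1}s\in T'(R')$. As $R\longrightarrow R'$ is injective, $I_{T'}$ vanishes at $g$.
\end{proof}

\subsection{The group of an extended semigroup}

\begin{prop}\label{reconstruct}
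Let $(A,\Phi)$ be a non-degenerate $\ell$CEDS. We denote by $G_\Phi(R)$ the group of $R$-linear automorphisms $g$ of $A\otimes R$ which satisfy (\ref{G}). Then $G_\Phi$ is an ind-affine group, $A$ is a Hopf module over $G_\Phi$, and the associated $\ell$CEDS is $(A,\Phi)$.
\end{prop}

\begin{proof}
We fix a basis $(e_i)$ of $A$ and consider the polynomial algebra $P=\K[t_{ij},t'_{ij}]$. The matrices of $g$ and $g^{-1}$ embed $G_\Phi$ into $\spec(P)$. Each of their columns has finitely many nonzero entries. Once a finite set of allowed entries is chosen in each column, the relations $tt'=t't=1$ and (\ref{G}) are polynomial equations. So $G_\Phi$ is a directed union of closed subschemes of $\spec(P)$.

Let us define operators $t_{ij}$ and $t'_{ij}$ on $A$ by
\[W(e_j\otimes b)=\sum_i e_i\otimes t_{ij}b,\qquad W^{-1}(e_j\otimes b)=\sum_i e_i\otimes t'_{ij}b.\]
By (\ref{C}), $W_{13}^{\pm1}$ commutes with $W_{23}^{\pm1}$. Hence these operators commute, and $A$ is a $P$-module.

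Let $b\in A$ and $B=P/\ann(b)$, which we identify with $Pb$. Over $B$, each column of $t$ and of $t'$ has finitely many nonzero entries. These matrices define endomorphisms $u$ and $u'$ of $A\otimes B$, which are the restrictions of $W$ and $W^{-1}$ to $A\otimes Pb$. So $u'=u^{-1}$. The restriction of (\ref{P}) to $A\otimes A\otimes Pb$ says that $u$ satisfies (\ref{G}). Therefore $\spec(B)$ is a bounded subscheme of $G_\Phi$. Letting $\calO(G_\Phi)$ act on $b$ through $B$, we make $A$ a sheaf on $G_\Phi$.

It remains to prove (\ref{H}). For $f=t_{ij}$, this is (\ref{G}). For $f=t'_{ij}$, it is the equivalent relation
\[(\id\otimes g)\circ W^{-1}=(g^{-1}\otimes\id)\circ W^{-1}\circ(\id\otimes g).\]
So (\ref{H}) holds for $f\in P\otimes R$. For fixed $a$ and $g$, both sides of (\ref{H}) depend only on the restriction of $f$ to a certain bounded subscheme, on which $f$ agrees with an element of $P\otimes R$. This gives the general case.
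\end{proof}

\section{Locally affine groups}

\subsection{Definition and examples}

An ind-affine scheme $Z$ is \emph{ind-finite} if $\calO(Y)$ is finite-dimensional for any bounded subscheme $Y$. Then $C=\varinjlim\calO(Y)^*$ is a cocommutative coalgebra and $\calO(Z)=C^*$. Any directed union of finite schemes along closed immersions is of this form.

\begin{defi}\label{locaff}
Let $G$ be an ind-affine group. A bounded subgroup $K$ is codiscrete if there exist an ind-finite scheme $Z$, a right action of $G$ on $Z$ and a point $z\in Z(\K)$, such that:
\begin{enumerate}
\item $K$ is the stabilizer of $z$.
\item Putting $\pi(g)=zg$, for any finite subscheme $Y\subseteq Z$, the preimage $G_Y=\pi^{-1}(Y)$ is bounded and faithfully flat over $Y$.
\end{enumerate}
The group $G$ is locally affine if it has a codiscrete subgroup.
\end{defi}

Thus $Z$ is the quotient $K\backslash G$. Any bounded subscheme is contained in some $G_Y$. For any sheaf $A$ on $G$, the space $A_{G_Y}$ is formed by the elements killed by $I_Y\subseteq\calO(Z)$. In particular, $A_K$ is formed by the elements killed by the maximal ideal $I_z$.

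We put
\[\calS(G)=\varinjlim_Y\ \calO(G_Y)\otimes_{\calO(Y)}\calO(Y)^*.\]
This is the pull-back to $G$ of the sheaf $C$ on $Z$. By flatness, the transition maps are injective and
\begin{align}\label{S}
\calS(G)_{G_Y}&=\calO(G_Y)\otimes_{\calO(Y)}\calO(Y)^*,&\calS(G)_K&=\calO(K)\,p_K,
\end{align}
where $p_K=1\otimes\ev_z$ has support $K$. As $\calO(Y)$ embeds in a finite sum of copies of $\calO(Y)^*$, flatness also shows that $\calO(G)$ acts faithfully on $\calS(G)$.

The right translation by $g\in G(R)$ is an automorphism of the morphism $\pi_R:G_R\longrightarrow Z_R$. So it acts on $C\otimes R$ and on its pull-back $\calS(G)\otimes R$, by
\[\langle gc,\varphi^g\rangle=\langle c,\varphi\rangle,\qquad g(f\otimes c)=f^g\otimes gc,\]
where $\varphi\in\calO(Z_R)$. This makes $\calS(G)$ a Hopf module. By Theorem \ref{fund} below, its isomorphism class does not depend on $K$.

\begin{example}\label{examples}
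1. If $G$ is affine, we can take $K=G$. Then $\calS(G)=\calO(G)$ is an arbitrary commutative Hopf algebra, and $\Phi(a\otimes b)=\sum a_{(2)}b\otimes a_{(1)}$. For the algebra of an abelian group $(\Omega,\star)$, this is the $\ell$CEDS $\eas(\Omega,\star)$ of \cite{F1}, which gives family pre-Lie algebras.

2. If $G$ is ind-finite, we can take $K=1$. Then $\calS(G)=C$ is an arbitrary cocommutative Hopf algebra and, denoting by $\sigma$ its antipode, $\Phi(a\otimes b)=\sum b_{(1)}\otimes a\,\sigma(b_{(2)})$. For the algebra of a group, this is $\eas'(\Omega,\star)$.

3. Let $\Gamma$ be a totally disconnected locally compact group. Let $G$ be the union of the spectra of the algebras of locally constant functions on the compact open subsets of $\Gamma$. Any compact open subgroup is codiscrete. The space $\calS(G)$ is formed by the locally constant functions with compact support, and $(WF)(x,y)=F(xy,y)$.

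4. Let $K$ be a closed subgroup of a linear algebraic group $H$. The formal completion of $H$ along $K$ is locally affine, $Z$ being the formal neighbourhood of the base point of $K\backslash H$. In characteristic zero, this is the group attached to the Harish-Chandra pair $(\mathrm{Lie}(H),K)$, see \cite{BD}. The same construction applies to $H=\mathrm{SL}_n((t))$ and $K=\mathrm{SL}_n[[t]]$. Here both $K$ and $Z$ have infinite-dimensional tangent spaces.
\end{example}

\subsection{Existence of a codiscrete subgroup}

\begin{theo}\label{dantzig}
If an ind-affine group has a nonzero Hopf module, then it is locally affine.
\end{theo}

We need several preliminary results. Let $G$ be an ind-affine group and let $A$ be a nonzero Hopf module.

\begin{notation}\label{big}
We fix an uncountable algebraically closed field $L\supseteq\K$, of cardinality greater than $\dim\calO(G)$. The Nullstellensatz then holds for $\calO(S)\otimes L$, for any bounded $S$: its maximal ideals have residue field $L$, and its radical ideals are intersections of maximal ideals \cite{Lang}. So the $L$-points are dense in any closed subset of $S_L$.

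A subset of $G(L)$ is \emph{bounded} if it lies in some $S(L)$, and we give it the Zariski topology. As a tensor product of domains over $L$ is a domain, if $X$ and $X'$ are bounded and irreducible, then so are $XX'$ and $X^{-1}$. Hence the union $G^0$ of the bounded irreducible subsets containing $1$ is a subgroup of $G(L)$.
\end{notation}

\begin{lemma}\label{bounded}
Let $a\in A$ be nonzero, let $\Sigma$ be the set of $L$-points of its support, and let $s\in\Sigma$. Then $G^0\subseteq s^{-1}\Sigma\Sigma^{-1}s$. In particular, $G^0$ is bounded.
\end{lemma}

\begin{proof}
For $b\in A\otimes L$, let $\Sigma(b)\subseteq G(L)$ be the zero set of the annihilator of $b$. Then $\Sigma(b+b')\subseteq\Sigma(b)\cup\Sigma(b')$ and, by (\ref{H}), $\Sigma(gb)=\Sigma(b)g^{-1}$.

Let $X$ be a bounded irreducible set containing $1$. The vectors $xa$, with $x\in X$, span a finite-dimensional space. Let $(x_1a,\ldots,x_na)$ be a basis of this space. For any $x\in X$,
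\[sx^{-1}\in\Sigma(xa)\subseteq\Sigma x_1^{-1}\cup\ldots\cup\Sigma x_n^{-1}.\]
So $X$ is covered by the $n$ closed sets $x_i\Sigma^{-1}s$. As $X$ is irreducible, $X\subseteq x_i\Sigma^{-1}s$ for one index $i$. As $1\in X$, we have $x_i\in s^{-1}\Sigma$, and the result follows.
\end{proof}

The following fact on descent of flatness is classical.

\begin{lemma}\label{flat}
Let $B\subseteq B'$ be commutative algebras, with $B$ finite-dimensional, and let $N$ be a $B$-module. If $N\otimes_BB'$ is flat over $B'$, then $N$ is flat over $B$.
\end{lemma}

\begin{proof}
We can assume that $B$ is local, with nilpotent maximal ideal $\mathfrak m$. Let $F\longrightarrow N$ be a surjection from a free module, bijective modulo $\mathfrak m$. The map $F\otimes_BB'\longrightarrow N\otimes_BB'$ is bijective modulo the nilpotent ideal $\mathfrak mB'$ and its target is flat, so it is bijective. As $F$ embeds in $F\otimes_BB'$, the map $F\longrightarrow N$ is injective.
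\end{proof}

\begin{prop}\label{stab}
Let $V$ be a nonzero finite-dimensional subspace of $A$, such that $V\otimes L$ is stable under $G^0$. Then the stabilizer $K$ of $V$ is a codiscrete subgroup of $G$.
\end{prop}

\begin{proof}
Let $\Gr$ be the union of the Grassmannians of subspaces of dimension $\dim V$ in the finite-dimensional subspaces of $A$. The group $G$ acts on the right on $\Gr$, by $U\cdot g=g^{-1}U$. We put $z=V$ and $\pi(g)=zg$. On any bounded subscheme, $\pi$ is a morphism to one of these Grassmannians.

\textit{First step: $K$ is bounded.} The intersection of $K=\pi^{-1}(z)$ with any bounded subscheme is closed. Let $T$ be bounded, such that $V\subseteq A_T$. By Lemma \ref{support}, applied to a nonzero vector of $V$, the group $K$ lies in any bounded subscheme containing $T^{-1}T$.

\textit{Second step: the orbit is ind-finite.} For $S$ bounded, let $Z_S$ be the scheme-theoretic image of $S$ in $\Gr$. Let $X$ be an irreducible component of $S_L$ and let $x\in X(L)$. Then $X(L)x^{-1}\subseteq G^0\subseteq K(L)$, so $\pi$ is constant on $X(L)$. By density, $\pi$ sends $X$ to a closed point. Hence the image of $S_L$ contains only closed points. As $S_L$ is quasi-compact, this image contains the generic points of the components of $(Z_S)_L$. So $Z_S$ is a finite scheme, and $\calO(Z_S)\longrightarrow\calO(S)$ is injective.

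Let $Z$ be the union of the $Z_S$. If $T$ and $T'$ are bounded and $ST\subseteq T'$, the action sends $Z_S\times T$ into $Z_{T'}$, because $\calO(Z_S\times T)$ embeds in $\calO(S\times T)$. So $Z$ is stable under $G$.

\textit{Third step: flatness.} Let us fix $S$. For any bounded $T$ containing $KS$, let $P_T=T\cap\pi^{-1}(Z_S)$, which is closed in $T$. We have an isomorphism
\begin{align}\label{torsor}
K\times S&\longrightarrow P_T\times_{Z_S}S,&(k,s)&\longmapsto(ks,s).
\end{align}
So $\calO(P_T)\otimes_{\calO(Z_S)}\calO(S)$ is free over $\calO(S)$. By Lemma \ref{flat}, $P_T$ is flat over $Z_S$. As it contains $S$, it is faithfully flat.

Let $T'\supseteq T$ be bounded and let $J$ be the kernel of $\calO(P_{T'})\longrightarrow\calO(P_T)$. This is a surjection between flat $\calO(Z_S)$-modules, so $J$ is flat and its formation commutes with base change. By (\ref{torsor}), $J\otimes_{\calO(Z_S)}\calO(S)=0$. As $J$ is flat, it embeds in this module, so $J=0$. Therefore $\pi^{-1}(Z_S)=P_T$ is bounded and faithfully flat over $Z_S$. Any finite subscheme of $Z$ lies in some $Z_S$, so $K$ is codiscrete.
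\end{proof}

\begin{proof}[Proof of Theorem \ref{dantzig}]
Let $a\in A$ be nonzero. By Lemma \ref{bounded}, the span of $G^0a$ in $A\otimes L$ is finite-dimensional. It is stable under $G^0$. It is also stable under $\mathrm{Aut}(L/\K)$, since this group preserves $G^0$ and fixes $a$. As $\K$ is perfect, it is the fixed field of $\mathrm{Aut}(L/\K)$. So this span is of the form $V\otimes L$, with $V\subseteq A$, and Proposition \ref{stab} applies.
\end{proof}

\begin{remark}
Lemma \ref{bounded} is a strong restriction. For example, the union of the groups $\mathbb G_a^n$ and the whole loop group $\mathrm{SL}_2((t))$ have no nonzero Hopf module, as $G^0$ is unbounded in both cases.
\end{remark}

\subsection{Structure of Hopf modules}

Let $K$ be a codiscrete subgroup of $G$ and let $A$ be a Hopf module. By (\ref{H}), $A_K$ is stable under $K$, and is a Hopf module over $\calO(K)$ in the usual sense. We denote by $M_K(A)$ its space of $K$-invariant vectors. By the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Sw}, multiplication is an isomorphism
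\begin{align}\label{LS}
\calO(K)\otimes M_K(A)\longrightarrow A_K.
\end{align}

\begin{theo}\label{fund}
The functor $M_K$ is an equivalence from Hopf modules over $G$ to vector spaces. Its inverse is $M\longmapsto\calS(G)\otimes M$.
\end{theo}

\begin{proof}
By (\ref{S}), $M_K(\calS(G)\otimes M)=p_K\otimes M$. Let $A$ be a Hopf module and $M=M_K(A)$. We have to construct a natural isomorphism $\iota:\calS(G)\otimes M\longrightarrow A$.

\textit{First step: if a Hopf module $Q$ is nonzero, then $Q_K\neq0$.} Let $L$ be as in Notations \ref{big}. Any element of $Q\otimes L$ generates a finite-dimensional $\calO(Z_L)$-module. So there exist $b\neq0$ in $Q\otimes L$ and $y\in Z(L)$ such that $\varphi b=\varphi(y)b$ for any $\varphi\in\calO(Z_L)$. By faithful flatness and the Nullstellensatz, $y=zg$ for some $g\in G(L)$. By (\ref{H}), $\varphi^g\,(gb)=\varphi^g(z)\,gb$ for any $\varphi$. Hence $gb$ is a nonzero element of $Q_K\otimes L$.

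\textit{Second step: construction of $\iota$.} Let $m\in M$. The map $g\longmapsto g^{-1}m$ defines an element of $A\otimes\calO(G_Y)$ for any $Y$, and is unchanged when $g$ is replaced by $kg$, with $k$ in $K$. By faithfully flat descent, it belongs to $A\otimes\calO(Y)$. We obtain a map $\mu_m$ from $Z$ to $A$, such that
\[\mu_m(z)=m,\qquad\mu_m(yg)=g^{-1}\mu_m(y).\]
As $m$ is killed by $I_z$, for any $\varphi\in\calO(Z)$,
\[\varphi\cdot(g^{-1}m)=g^{-1}(\varphi^gm)=\varphi(zg)\,g^{-1}m.\]
This means that the map $c\longmapsto\langle c,\mu_m\rangle$ from $C$ to $A$ is $\calO(Z)$-linear. In particular, it sends $\calO(Y)^*$ into $A_{G_Y}$. So we can define a morphism of sheaves by
\[\iota(f\otimes c\otimes m)=f\,\langle c,\mu_m\rangle.\]
Moreover, $\langle gc,\mu_m\rangle=\langle c,\mu_m^{g^{-1}}\rangle=g\langle c,\mu_m\rangle$, so $\iota$ is a morphism of Hopf modules. It sends $p_K\otimes m$ to $m$. By (\ref{S}) and (\ref{LS}), it induces a bijection from $(\calS(G)\otimes M)_K$ to $A_K$.

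\textit{Third step: $\iota$ is bijective.} By the first step, applied to its kernel, $\iota$ is injective. Let $Q$ be its cokernel and let $q\in Q_K$. We lift $q$ to an element $a\in A_{G_Y}$, where $Y$ contains $z$. By (\ref{S}), the intersection $N$ of $A_{G_Y}$ with the image of $\iota$ is isomorphic to $\calO(G_Y)\otimes_{\calO(Y)}\calO(Y)^*\otimes M$. Over the finite-dimensional algebra $\calO(Y)$, the flat module $\calO(G_Y)$ is projective, and any sum of copies of $\calO(Y)^*$ is injective. So $N$ is injective, and $A_{G_Y}=N\oplus N'$ as an $\calO(Y)$-module. We can then take $a\in N'$. As $N'$ embeds in $Q$, the element $a$ is killed by $I_z$. So $a\in A_K$, which lies in the image of $\iota$, and $q=0$. By the first step, $Q=0$.
\end{proof}

\section{Classification of non-degenerate extended semigroups}

\subsection{The main theorem}

For a locally affine group $G$ and a vector space $M$, we denote by $A(G,M)$ the non-degenerate $\ell$CEDS associated to the Hopf module $\calS(G)\otimes M$. It is the tensor product of $A(G,\K)$ with the $\ell$CEDS $(M,\tau)$, which defines matching pre-Lie algebras.

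\begin{theo}\label{main}
\begin{enumerate}
\item Any nonzero non-degenerate $\ell$CEDS is isomorphic to some $A(G,M)$.
\item If $(A,\Phi)=A(G,M)$ with $M\neq0$, the action of $G$ on $A$ is an isomorphism from $G$ to $G_\Phi$.
\item If $M$ and $M'$ are nonzero, then $A(G,M)$ and $A(G',M')$ are isomorphic if, and only if, $G$ and $G'$ are isomorphic and $\dim M=\dim M'$.
\end{enumerate}
\end{theo}

\begin{proof}
1. By Proposition \ref{reconstruct}, $(A,\Phi)$ comes from a Hopf module over $G_\Phi$. This group is locally affine by Theorem \ref{dantzig}, and we conclude with Theorem \ref{fund}.

2. By (\ref{G}), the action defines a morphism $\theta:G\longrightarrow G_\Phi$. Let $Y$ be a finite subscheme of $Z$, and let $B\subseteq\calO(G_Y)$ be the subalgebra generated by the coefficients of $g$ and $g^{-1}$ acting on $\calS(G)$. Let us prove that $B=\calO(G_Y)$.

We have $g^{-1}p_K=1\otimes\ev_{zg}$, and $c\longmapsto1\otimes c$ is injective by faithful flatness. So the coefficients of $g\longmapsto g^{-1}p_K$ span $\calO(Y)$, and $\calO(Y)\subseteq B$. The fibre of $\pi$ over a point of $Y(L)$ is a coset $K_Lh$, with $h\in G(L)$. Let $\xi$ be a linear form on $\calS(G)$ such that $\xi(fp_K)=f(1)$ for any $f\in\calO(K)$. For such an $f$, the function
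\[g\longmapsto\xi\big(gh^{-1}(fp_K)\big)\]
belongs to $B\otimes L$, and its value at $kh$ is $f(k)$. So the $\calO(Y)\otimes L$-module $B\otimes L$ surjects onto the algebra of functions of each fibre. As the radical of $\calO(Y)\otimes L$ is nilpotent, Nakayama's lemma gives $B=\calO(G_Y)$.

Consequently, $\theta$ identifies each bounded subscheme of $G$ with a bounded subscheme of $G_\Phi$. In particular, it is injective. By construction, $\calO(G_\Phi)$ acts on $A$ through $\theta$. Let now $h\in G_\Phi(R)$ and let $a\in A$ be nonzero. There exist bounded subschemes $S$, $T$, $T'$ of $G$ such that $a\in A_S$, $ha\in A_T\otimes R$ and $T^{-1}S\subseteq T'$. By Lemma \ref{support} for the group $G_\Phi$, we obtain $h\in\theta(T'(R))$. So $\theta$ is surjective.

3. $\Longrightarrow$. An isomorphism of $\ell$CEDS induces an isomorphism of the groups $G_\Phi$, compatible with the Hopf modules of Proposition \ref{reconstruct}. By the second point, $G$ and $G'$ are isomorphic. By Theorem \ref{fund}, $\calS(G)$ is the unique simple Hopf module and $\dim M$ is its multiplicity, so $\dim M=\dim M'$.

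$\Longleftarrow$. This also follows from the uniqueness of the simple Hopf module.
\end{proof}

\begin{example}
If $A$ is finite-dimensional, then so is $\calO(G)$, which acts faithfully on it. So $G$ is a finite group scheme, and we recover the commutative case of \cite{Dav,Mil}.
\end{example}

\subsection{On the two hypotheses}

\begin{remark}
Without the inverses, the proofs of Propositions \ref{direct} and \ref{reconstruct} show that all $\ell$CEDS come from Hopf modules over ind-affine monoids. However, no list similar to Theorem \ref{main} can be expected in the degenerate case. Let $A=A_1\oplus A_2$, let $P_1,\ldots,P_n$ be arbitrary endomorphisms of $A_1$, and let $N_1,\ldots,N_n$ be commuting endomorphisms of $A_2$, all extended by zero. Then $W=\sum P_i\otimes N_i$ satisfies (\ref{C}), and both sides of (\ref{P}) are zero. So arbitrary tuples of matrices occur.
\end{remark}

\begin{remark}\label{KS}
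The commutation relation cannot be dropped either. Following Kashaev and Sergeev \cite{KS}, let $A$ have for basis the rational numbers in $(0,1)$, and put
\[\Phi([\alpha]\otimes[\beta])=[\alpha\beta]\otimes\left[\frac{\alpha(1-\beta)}{1-\alpha\beta}\right].\]
This is a non-degenerate $\ell$EAS. If $\alpha$ is the largest number occurring in a nonzero vector $a$, the first factors of $\Phi(a\otimes a)$ involve only numbers at most $\alpha^2<\alpha$. So $\Phi(a\otimes a)\neq a\otimes a$, whereas $\calS(G)$ always contains the solution $p_K$ of this equation.
\end{remark}

\section{Applications}\label{appl}

In this section, the characteristic of $\K$ is zero, as in \cite{F1}.

\subsection{Generalized pre-Lie algebras}

A \emph{matching pre-Lie algebra over $M$} is a $\Phi$-pre-Lie algebra for the $\ell$CEDS $(M,\tau)$. We shall say that it is \emph{$G$-equivariant} if its underlying space is a Hopf module over $G$, and if each product $\bullet_m$ commutes with the action of $G$ and is $\calO(G)$-linear in its right argument.

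\begin{prop}\label{algebras}
Let $(A,\Phi)=A(G,M)$, with $M\neq0$. The functor $V\longmapsto\calS(G)\otimes V$ is an equivalence from $\Phi$-pre-Lie algebras to $G$-equivariant matching pre-Lie algebras over $M$.
\end{prop}

\begin{proof}
By Theorem \ref{fund}, this functor identifies vector spaces with Hopf modules. Let $\calV=\calS(G)\otimes V$. We make $\calV\otimes\calV$ a Hopf module, with $G$ acting diagonally and $\calO(G)$ acting on the right factor. The products under consideration are the morphisms of Hopf modules from $\calV\otimes\calV$ to $\calV$. By (\ref{G}), the operator $W$ of $\calS(G)$ identifies $\calV\otimes\calV$ with a multiple of $\calS(G)$, of multiplicity space $\calS(G)\otimes V\otimes V$. So the families $(\bullet_m)_{m\in M}$ of such products correspond bijectively to the families $(\circ_a)_{a\in A}$ of products on $V$, by
\[ax\bullet_mby=\sum(a'\rightarrow b')\ x\circ_{(a''\triangleright b'')\otimes m}y,\qquad a,b\in\calS(G),\quad x,y\in V.\]
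By \cite[Proposition 2.4]{F1}, for any non-degenerate $\ell$CEDS, $V$ is $\Phi$-pre-Lie if, and only if, the product $ax\bullet by=\sum(a'\rightarrow b')\,x\circ_{a''\triangleright b''}y$ on $A\otimes V$ is pre-Lie. Let us apply this to $(A,\Phi)$ and $V$, and then to $(M,\tau)$ and $\calV$. We obtain the same product on $A\otimes V=M\otimes\calV$ in both cases. So $V$ is $\Phi$-pre-Lie if, and only if, $\calV$ is matching pre-Lie.
\end{proof}

\subsection{Pre-Lie products}

A vector $p\in A$ is \emph{special of eigenvalue $1$} if $\Phi(p\otimes p)=p\otimes p$. By \cite[Proposition 2.9]{F1}, the operad morphisms from $\prelie$ to $\prelie_\Phi$ are given by the products $\circ_p$ for these vectors $p$.

\begin{theo}\label{special}
Let $(A,\Phi)=A(G,M)$, with $M\neq0$. The set of nonzero special vectors of eigenvalue $1$ is the disjoint union of the sets $M_K(A)\setminus\{0\}$, where $K$ runs over the codiscrete subgroups of $G$. Each space $M_K(A)$ is isomorphic to $M$.
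\end{theo}

\begin{proof}
Let $p$ be a nonzero vector, of support $S$, and let $u\in G(\calO(S))$ be the tautological point. As $\calO(S)$ is identified with $\calO(G)p$, the relation $W(p\otimes p)=p\otimes p$ is equivalent to $up=p$. So $p$ is special if, and only if, $S$ is contained in the stabilizer of $p$. By (\ref{LS}), a nonzero element of $M_K(A)$ has support $K$. Hence it is special, and the union is disjoint.

Conversely, let $p$ be special and let $K\supseteq S$ be its stabilizer. By Lemma \ref{support}-1, $S$ is stable under right translations by $K$. Let $s\in S(L)$. For any $k\in K(R)$, we obtain $k=s(k^{-1}s)^{-1}\in S(L\otimes R)$, so $k\in S(R)$. Therefore $K=S$. By Lemma \ref{bounded}, $G^0\subseteq K(L)$. By Lemma \ref{support}-2, the stabilizer of the line $\K p$ is contained in $K$, so is equal to $K$. By Proposition \ref{stab}, $K$ is codiscrete, and $p\in M_K(A)$. The last assertion comes from Theorem \ref{fund}.
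\end{proof}

By \cite[Proposition 2.10]{F1}, a free $\Phi$-pre-Lie algebra is a free pre-Lie algebra for any nonzero pre-Lie product $\circ_p$. Together with Theorem \ref{main}, this gives:

\begin{cor}
For any nonzero non-degenerate $\ell$CEDS $(A,\Phi)$, the operad $\prelie_\Phi$ has a nonzero pre-Lie product, for which all free $\Phi$-pre-Lie algebras are free pre-Lie algebras.
\end{cor}

\subsection{Permutative products}

Let now $(A,\Phi)$ be a dual $\ell$CEDS, and let $\perm_\Phi$ be the operad of generalized permutative algebras, with products $\diamond_a$ \cite[Definition 3.1]{F1}. The proof of \cite[Proposition 3.6]{F1} shows that its permutative products are of two kinds. The first ones are the $\diamond_a$, where $a$ is special of eigenvalue $1$. The second ones are the $\diamond_a+\diamond_a^{op}$, where $a$ is a \emph{weak special vector}, that is,
\[\Phi(a\otimes a)+\tau\circ\Phi(a\otimes a)=a\otimes a.\]
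Nonzero weak special vectors are excluded in \cite[Proposition 3.7]{F1} in dimension two and for certain semigroups. The commutativity of the coefficients excludes them in any dual $\ell$CEDS.

\begin{theo}\label{weak}
A dual $\ell$CEDS, degenerate or not, has no nonzero weak special vector.
\end{theo}

\begin{proof}
Let $P$ be the unital algebra generated by the operators $x\longmapsto(\id\otimes\xi)W(x\otimes b)$, with $b\in A$ and $\xi\in A^*$. By (\ref{D}), $P$ is commutative and $W$ commutes with $f\otimes\id$ for any $f\in P$.

Let $a$ be a weak special vector. We identify $Pa$ with the algebra $B=P/\ann(a)$, whose unit is $a$. The element $u=W(a\otimes a)$ lies in $B\otimes A$. As $u+\tau(u)=a\otimes a$, it also lies in $A\otimes B$, so $u\in B\otimes B$. Moreover, $W(f\otimes a)=(f\otimes1)u$ for any $f\in B$. Hence, in the algebra $B^{\otimes3}$,
\[W_{12}W_{13}(a\otimes a\otimes a)=u_{12}u_{13},\]
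and, by (\ref{P}),
\[W_{12}W_{13}(a\otimes u)=W_{23}W_{12}(a\otimes a\otimes a)=u_{12}u_{23}.\]
By (\ref{D}), $W_{12}W_{13}$ commutes with $\tau_{23}$. Applying it to $a\otimes u+a\otimes\tau(u)=a\otimes a\otimes a$, we obtain
\[u_{12}u_{23}+u_{13}u_{32}=u_{12}u_{13}.\]
Let $d\in B$ be the image of $u$ under multiplication. The last relation gives $2d^2=d^2$, and $u+\tau(u)=a\otimes a$ gives $2d=1$. So $1=4d^2=0$ in $B$, and $a=0$.
\end{proof}

\begin{cor}
The permutative products of $\perm_\Phi$ are exactly the $\diamond_a$, where $a$ is special of eigenvalue $1$. If $\Phi$ is bijective, these vectors are given by Theorem \ref{special}, applied to $\Phi^{-1}$.
\end{cor}

\subsection{Cocommutative multiplier Hopf algebras}

A multiplier Hopf algebra \cite{VD} is a nonzero algebra $H$, possibly without unit, with a non-degenerate product and a coassociative morphism $\Delta$ from $H$ to the multiplier algebra of $H\otimes H$, such that $a\otimes b\longmapsto\Delta(a)(1\otimes b)$ and $a\otimes b\longmapsto(a\otimes1)\Delta(b)$ are bijections of $H\otimes H$. It has a multiplicative counit $\varepsilon$. We assume neither an integral nor an involution.

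Let $G$ be locally affine and let $\varepsilon$ be a $G$-invariant linear form on $\calS(G)$. Any $a\in\calS(G)$ defines a distribution $f\longmapsto\varepsilon(fa)$ on $G$, with bounded support. The \emph{convolution product} $a*b$ is the value of this distribution on $g\longmapsto g^{-1}b$, that is,
\[a*b=(\id\otimes\varepsilon)\,W^{-1}(b\otimes a).\]
In Example \ref{examples}-3, $\varepsilon$ is a Haar measure and we obtain the Hecke algebra of $\Gamma$.

We shall use two theorems of Sullivan \cite{Su1,Su2}: the translation-invariant linear forms on a Hopf algebra form a space of dimension at most one; in characteristic zero, if $\calO(K)$ has a nonzero such form $I$, then $K$ is linearly reductive and $I(1)\neq0$.

\begin{theo}\label{mult}
Let $H$ be a cocommutative multiplier Hopf algebra. There exist a locally affine group $G$, whose codiscrete subgroups are linearly reductive, and an identification of $H$ with $\calS(G)$, such that the counit is $G$-invariant and
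\[ab=a*b,\qquad\Delta(a)(b\otimes1)=W^{-1}(b\otimes a).\]
The group $G$ determines $H$ up to isomorphism, and conversely. Moreover, $H$ contains a nonzero idempotent $p$ such that $\Delta(p)(p\otimes1)=p\otimes p$.
\end{theo}

\begin{proof}
The bijection $T:a\otimes b\longmapsto\Delta(a)(1\otimes b)$ satisfies (\ref{P}), as $\Delta$ is multiplicative and coassociative. It satisfies (\ref{D}), as $\Delta$ is cocommutative. So $W=\tau T^{-1}\tau$ satisfies (\ref{P}) and (\ref{C}), and $W^{-1}(b\otimes a)=\Delta(a)(b\otimes1)$. By Theorem \ref{main}, this $\ell$CEDS is some $A(G,M)$, and $G$ is determined by $H$. The counit gives
\[(\varepsilon\otimes\id)\,W^{-1}(b\otimes a)=\varepsilon(b)a,\qquad(\id\otimes\varepsilon)\,W^{-1}(b\otimes a)=ab.\]
By the first relation, the function $g\longmapsto\varepsilon(g^{-1}b)-\varepsilon(b)$ acts by zero on $H$. As $\calO(G)$ acts faithfully, $\varepsilon$ is $G$-invariant.

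Let $K$ be codiscrete. For any $m\in M_K(H)$, the form $I_m:f\longmapsto\varepsilon(fm)$ on $\calO(K)$ is invariant under right translations. If $I_m=0$, the second relation gives $mH=0$, so $m=0$. By Sullivan's theorems, $\dim M=1$, the group $K$ is linearly reductive, and there is $p\in M_K(H)$ with $\varepsilon(p)=1$. So $H=\calS(G)$, and its product is the convolution. By Theorem \ref{special}, $\Delta(p)(p\otimes1)=W^{-1}(p\otimes p)=p\otimes p$. Applying $\id\otimes\varepsilon$, we obtain $p^2=p$.

It remains to see that $G$ determines $H$. Let $\varepsilon'$ be a nonzero invariant form on $\calS(G)$. The vectors $a$ such that $\varepsilon'(\calO(G)a)=0$ form a proper Hopf submodule, which is zero as $\calS(G)$ is simple. So $\varepsilon'$ is nonzero on $\calO(K)p$. By the uniqueness of the invariant form on $\calO(K)$, the invariant forms on $\calS(G)$ are all proportional. Multiplying $\varepsilon$ by a nonzero scalar gives an isomorphic multiplier Hopf algebra, the isomorphism being a homothety.
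\end{proof}

\end{document}
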